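\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\etal}{\textit{et al}.\ }
\newcommand{\ii}{\mathtt{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\emptyg}[1]{\overline{K}_{#1}}

\begin{document}

\title{Perfect State Transfer in Coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graphs $H$ for which some corona $G\circ H$, with $G$ connected and nontrivial, has perfect state transfer relative to the adjacency matrix. Ackelsberg \etal excluded the complete graphs and the empty graphs $\emptyg{m}$ with $m$ equal to one or a prime. We settle the question for all empty graphs: $\emptyg{m}$ occurs if and only if $m=4^sM$, where $M\equiv3\pmod 4$ has a prime factor $p\equiv 3\pmod 4$ with $p^2<M$. For a $k$-regular graph $H$ on $m$ vertices, we characterize the coronas with perfect state transfer. We show that $k\le m-3$, and that $k<2m/7$ if the transfer is between vertices of $G$; both bounds are sharp. For an arbitrary $H$ only finitely many $G$ give perfect state transfer, and for almost all $H$ none does.
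\end{abstract}

\section{Introduction}

A graph with adjacency matrix $A$ carries the continuous-time quantum walk $e^{-\ii tA}$. The walk has perfect state transfer if, at some time, it moves the state at one vertex entirely to another vertex. This notion goes back to the work of Bose \cite{b03} and of Christandl \etal \cite{cdel04} on spin networks. It is hard to achieve in sparse graphs. Godsil \cite{g12} showed that a bound on the degrees leaves only finitely many connected examples, and Coutinho \etal \cite{cjs24} showed that no tree on more than three vertices is an example.

The corona $G\circ H$ of Frucht and Harary \cite{fh70} joins each vertex of a \emph{base} graph $G$ to its own copy of a \emph{pendant} graph $H$. Throughout, a base graph is simple, connected, and has at least two vertices. Ackelsberg \etal \cite{lap} proved that such a corona never has perfect state transfer relative to the Laplacian. For the adjacency matrix, Fan and Godsil \cite{fg13} ruled out $K_2\circ\emptyg{m}$. Ackelsberg \etal \cite{abcmt} then ruled out $G\circ K_m$ for every $m$, and $G\circ\emptyg{m}$ when $m$ is one or a prime. Their examples of perfect state transfer between two vertices use a double or a weighted edge.

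Later work has treated variants of the corona \cite{s22,wl22} and transfer between pair states \cite{mp25}. Ballif \etal \cite{btt26} obtained pretty good state transfer in rooted products by weighting the base graph. We know of no earlier example of a corona of simple graphs, over a base graph as above, with perfect state transfer between two vertices.

In this work, we show that such coronas exist. Our main result (Theorem \ref{thm:empty}) decides every empty pendant graph. Some $G\circ\emptyg{m}$ has perfect state transfer if and only if
\[
m=4^sM,\quad\text{where $M\equiv3\pmod 4$ has a prime factor $p\equiv3\pmod4$ with $p^2<M$.}
\]
These integers begin $15,27,39,51,60,63,75,87,91,99$ and have density $1/3$.

Next, let $H$ be any $k$-regular graph on $m$ vertices. Transfer can occur only between two vertices of $G$ or inside one copy of $H$, and we characterize both kinds (Theorems \ref{thm:base} and \ref{thm:inside}). It follows that $k\le m-3$, which is the sharp form of the theorem of \cite{abcmt} on complete graphs. Transfer between vertices of $G$ requires $k<2m/7$, and the constant is best possible (Theorem \ref{thm:dense}). When $k=o(m)$, we decide for almost all $m$ whether this kind of transfer can occur (Theorem \ref{thm:sparse}).

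Our other results need no hypothesis on $H$. For each $H$, only finitely many base graphs give perfect state transfer, so a finite search decides whether one exists (Theorem \ref{thm:finite}). For almost all $H$ there is none. Transfer between two vertices of $G$ in the corona forces transfer between them in $G$ (Theorem \ref{thm:descent}), and it does occur for some irregular $H$ (Theorem \ref{thm:irregular}).

Two questions are left open. For $k\ge1$, we have no closed formula for all the pairs $(m,k)$ that allow transfer between vertices of $G$. For irregular $H$, we do not know whether transfer can occur between two different copies of $H$.

\section{Preliminaries}

Let $G$ be a graph whose adjacency matrix has spectral decomposition $A=\sum_\lambda\lambda E_\lambda$. The \emph{eigenvalue support} of a vertex $u$ is the set $S=\{\lambda:E_\lambda\ee_u\neq0\}$. Vertices $u$ and $v$ are \emph{strongly cospectral} if $E_\lambda\ee_v=\pm E_\lambda\ee_u$ for every $\lambda$. In that case $S$ splits into sets $S^+$ and $S^-$ according to the sign.

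There is \emph{perfect state transfer} between distinct vertices $u$ and $v$, at time $t>0$ with phase $\gamma$, if $e^{-\ii tA}\ee_u=\gamma\ee_v$. Equivalently, $u$ and $v$ are strongly cospectral and $e^{-\ii t\lambda}=\pm\gamma$ for $\lambda\in S^\pm$. The same equation with $v=u$ says that $u$ is \emph{periodic}.

We use two standard facts freely. Since $A$ is rational, each of $S$, $S^+$ and $S^-$ is closed under algebraic conjugation. If $G$ is connected, its spectral radius $\rho(G)$ has a positive eigenvector, so it lies in $S$, and in $S^+$ when that set is defined.

\begin{thm}[Godsil \cite{g11,g12}]\label{thm:godsil}
A vertex involved in perfect state transfer is periodic. The support of a periodic vertex either consists of integers, or consists of numbers $\frac12(c+b_\lambda\sqrt\Delta)$, where $c,b_\lambda\in\Z$, the integer $\Delta>1$ is square-free, and only $b_\lambda$ depends on the eigenvalue.
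\end{thm}

In the second case, conjugation acts on the support by $\lambda\mapsto c-\lambda$. In both cases, distinct elements of the support differ by at least $1$, since their squared difference is a rational algebraic integer.

The next lemma records what we need from the fact that $G$ is simple.

\begin{lem}\label{lem:moments}
Let $u$ be a vertex of a base graph $G$.
\begin{enumerate}[i)]
\item We have $\min S\le-1$.
\item Let $v\ne u$ be strongly cospectral to $u$, and let $\epsilon=A_{uv}\in\{0,1\}$. The weights $2(E_\lambda)_{uu}$ define probability distributions on $S^+$ and on $S^-$, with means $\epsilon$ and $-\epsilon$. Their variances satisfy $V_+\ge V_-$, and $V_+>0$ unless $G=K_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the degree of $u$. The nonzero vector $\mathbf x=(DI-A)\ee_u$ lies in the span of the vectors $E_\lambda\ee_u$, and $\mathbf x^T(A+I)\mathbf x\le D^2-2D^2+D^2=0$. This proves i). For ii), use
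\[
\sum_{\lambda\in S^\pm}2(E_\lambda)_{uu}\lambda^n=(A^n)_{uu}\pm(A^n)_{uv}
\]
with $n=0,1,2$. This gives the total masses, the means, and $V_\pm=D-\epsilon\pm(A^2)_{uv}$. If $V_+=0$, then $D=\epsilon=1$. As $v$ also has degree $D$, this means $G=K_2$.
\end{proof}

\paragraph{Notation}
The all-one vector is $\jj$, and $\jj_X$ is the characteristic vector of a set $X$. The $2$-adic valuation on $\Q$ is $\nu$. We write $\overline X$ for the complement of a graph, $X\cup Y$ for a disjoint union and $X+Y$ for a join. The pendant graph $H$ has vertices $1,\ldots,m$. The symbols $S$, $S^\pm$ and $E_\lambda$ always refer to the base graph $G$ and its vertices $u,v$.

\section{Corona of Graphs}

The vertices of $G\circ H$ are the \emph{base vertices} $(u,0)$ and the \emph{pendant vertices} $(u,a)$, where $u\in V(G)$ and $a\in V(H)$. Its adjacency matrix is
\begin{equation}\label{eq:decomp}
A(G\circ H)=\sum_\lambda E_\lambda\otimes B_\lambda,
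\qquad
B_\lambda=\begin{bmatrix}\lambda&\jj^T\\ \jj&A(H)\end{bmatrix}.
\end{equation}
The resulting description of the spectrum is known (see \cite{gm78,mm11}, and \cite{abcmt,btt26} for the eigenprojectors). We recall it in a form that allows $H$ to be irregular.

Write $\jj=\jj_1+\cdots+\jj_h$, where the $\jj_i$ are nonzero eigenvectors of $H$ with eigenvalues $\rho(H)=\mu_1>\cdots>\mu_h$. These are the \emph{main} eigenvalues of $H$, and $h=1$ exactly when $H$ is regular. Define
\[
\chi(x)=\jj^T(xI-A(H))^{-1}\jj=\sum_{i=1}^h\frac{\|\jj_i\|^2}{x-\mu_i},
\qquad f(x)=x-\chi(x).
\]
The function $\chi$ is the \emph{coronal} of McLeman and McNicholas \cite{mm11}. Let
\[
Q(x)=\prod_{i=1}^h(x-\mu_i),\qquad F_\lambda(x)=(f(x)-\lambda)Q(x),\qquad
\psi(x)=\ee_0+\sum_{i=1}^h\frac{\jj_i}{x-\mu_i}.
\]
Note that $\chi$, $Q$ and the entries $\psi_a$ of $\psi$ have rational coefficients.

The function $f$ increases from $-\infty$ to $\infty$ on each of the $h+1$ intervals cut out by its poles. So the monic polynomial $F_\lambda$ has one root in each interval, and these roots sum to $\lambda+\sum_i\mu_i$. Each root $\theta$ satisfies $B_\lambda\psi(\theta)=\theta\psi(\theta)$. These $h+1$ eigenvectors form an orthogonal basis of the span of $\ee_0,\jj_1,\ldots,\jj_h$. On the orthogonal complement, $B_\lambda$ acts as $A(H)$.

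\begin{prop}\label{prop:types}
Consider perfect state transfer in $G\circ H$ at time $t$ with phase $\gamma$.
\begin{enumerate}[i)]
\item It never occurs between a base vertex and a pendant vertex.
\item It occurs between $(u,0)$ and $(v,0)$ if and only if $u$ and $v$ are strongly cospectral and $e^{-\ii t\theta}=\pm\gamma$ whenever $f(\theta)\in S^\pm$.
\item If $H$ is regular, it occurs between pendant vertices $(u,a)$ and $(u,b)$ if and only if $e^{-\ii t\theta}=\gamma$ whenever $f(\theta)\in S$, and $e^{-\ii tA(H)}(\ee_a-\jj/m)=\gamma(\ee_b-\jj/m)$.
\item If $H$ is regular and it occurs between pendant vertices $(u,a)$ and $(v,b)$ with $u\ne v$, then $m=1$ and it also occurs between $(u,0)$ and $(v,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Strongly cospectral vertices have equal degrees. Base vertices have degree greater than $m$ and pendant vertices do not, which proves i).

By \eqref{eq:decomp}, transfer from $(u,a)$ to $(v,b)$ means that
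$E_\lambda\ee_u\otimes e^{-\ii tB_\lambda}\ee_a=\gamma E_\lambda\ee_v\otimes\ee_b$
for every $\lambda$. The real vectors $E_\lambda\ee_u$ and $E_\lambda\ee_v$ must then be parallel and of equal length. So the condition is that $u$ and $v$ are strongly cospectral (with $S^+=S$ if $u=v$) and
\begin{equation}\label{eq:fibre}
e^{-\ii tB_\lambda}\ee_a=\pm\gamma\ee_b\qquad(\lambda\in S^\pm).
\end{equation}
Since $\ee_0$ is a combination of the eigenvectors $\psi(\theta)$ with all coefficients nonzero, ii) follows.

If $H$ is $k$-regular and $a,b\ne0$, then \eqref{eq:fibre} splits into
\[
e^{-\ii tB_\lambda}\jj=\pm\gamma\jj,\qquad e^{-\ii tA(H)}(\ee_a-\jj/m)=\pm\gamma(\ee_b-\jj/m).
\]
Neither eigenvector $\psi(\theta)=\ee_0+\jj/(\theta-k)$ is orthogonal to $\jj$, so the first equation says that $e^{-\ii t\theta}=\pm\gamma$ for both roots of $F_\lambda$. This gives iii) and the second claim of iv). If $u\ne v$, both signs occur by Lemma \ref{lem:moments}, so the second equation forces $\ee_b=\jj/m$ and $m=1$.
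\end{proof}

\section{Perfect State Transfer}

We begin with restrictions that hold for every pendant graph, and then specialize to regular and empty graphs.

\subsection{Conditions on Periodicity}

The point of the next theorem is that $H$ alone bounds the spectral radius. The remaining steps adapt arguments of Godsil \cite{g12} and Coutinho \cite{c19}.

\begin{thm}\label{thm:finite}
Let $H$ be any graph with $m$ vertices and $h$ main eigenvalues. If $G\circ H$ has a periodic vertex, then
\[
\rho(G\circ H)<4m,\qquad |V(G)|\le(4m)^{16m},\qquad h\le3+5m^{2/3}.
\]
\end{thm}

\begin{proof}
Let $(u,a)$ be periodic, where $a=0$ is allowed, and set
\[
T=\{\theta: f(\theta)\in S,\ \psi_a(\theta)\ne0\}.
\]
This set is closed under conjugation. The eigenvectors $E_{f(\theta)}\ee_u\otimes\psi(\theta)$ show that it lies in the support of $(u,a)$. We have $\psi_0=1$, and $\psi_aQ$ is monic of degree $h-1$ if $a\ne0$. So $\psi_a$ has at most $h-1$ zeros, and each $\lambda\in S$ contributes at least two elements to $T$.

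Let $\theta_0$ be the largest root of $F_{\rho(G)}$. Since $\theta_0>\rho(H)$, the vector $\psi(\theta_0)$ is positive. Hence $\theta_0=\rho(G\circ H)$ and $\theta_0\in T$. We will use the bound
\begin{equation}\label{eq:chi}
|\chi(x)|\le\frac{m}{|x|-m+1}\qquad(|x|\ge m).
\end{equation}

Suppose that $\theta_0\ge4m$. Then $\chi(\theta_0)=\theta_0-\rho(G)$ is an algebraic integer in $(0,1)$, so $\theta_0$ is irrational. By Theorem \ref{thm:godsil}, conjugation acts on $T$ by $\theta\mapsto c-\theta$. Thus at least half of $T$ lies in $[c/2,\infty)$. On $[m,\infty)$ the function $f$ is increasing, and it is nonnegative by \eqref{eq:chi}. So each $\lambda\in S$ contributes at most one element to this interval, and the negative number $\min S$ contributes none. Less than half of $T$ lies in $[m,\infty)$, and therefore $c<2m$. Now $c-\theta_0<-2m$, so $|\chi(c-\theta_0)|<1$. The norm of the nonzero algebraic integer $\chi(\theta_0)$ then has absolute value less than $1$, a contradiction.

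It follows that all degrees are below $16m^2$ and that the support of $(u,a)$ has at most $8m$ elements. The vectors $A(G\circ H)^n\ee_{(u,a)}$, for $n$ up to the eccentricity of $(u,a)$, are linearly independent. So this eccentricity is below $8m$, which gives the bound on $|V(G)|$.

Finally, $|S|\ge2$, so for some $\lambda\in S$ at most $(h-1)/2$ roots of $F_\lambda$ are zeros of $\psi_a$. Hence $T$ contains $n\ge(h-1)/2$ roots of $F_\lambda$ in $(\mu_h,\mu_1)$. They are at least $1$ apart, so their squares sum to at least $(n^3-n)/12$. Move each nonnegative root to the next pole on its right, and each negative root to the next pole on its left. This yields distinct eigenvalues of $H$ of larger absolute value. Therefore $(n^3-n)/12\le\operatorname{tr}A(H)^2<m^2$, and $h\le2n+1\le3+2(12m^2)^{1/3}\le 3+5m^{2/3}$.
\end{proof}

O'Rourke and Touri \cite{ot16} proved that $\jj,A(H)\jj,\ldots,A(H)^{m-1}\jj$ are linearly independent for all but a proportion $o(1)$ of the graphs $H$ on $\{1,\ldots,m\}$. These graphs have $h=m$, so we obtain the following.

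\begin{cor}
For almost all graphs $H$, no corona $G\circ H$ has perfect state transfer.
\end{cor}

\subsection{Transfer between Base Vertices}

Transfer between base vertices is always inherited from the base graph, and each main eigenvalue of $H$ strengthens the congruences that $G$ must satisfy.

\begin{thm}\label{thm:descent}
Let $H$ be any graph with $h$ main eigenvalues. Suppose $G\circ H$ has perfect state transfer between $(u,0)$ and $(v,0)$ at time $t$. Then $\pi/t$ is rational, and each $\lambda\in S$ is an integer, as are the roots of $F_\lambda$. Moreover, there is an integer $w$ such that, for $\lambda,\lambda'\in S$,
\[
\nu(\lambda-\lambda')=w\ \text{ if their signs differ},\qquad
\nu(\lambda-\lambda')\ge w+h+1\ \text{ if their signs agree}.
\]
Here the sign of an element of $S^\pm$ is $\pm$. In particular, $G$ has perfect state transfer between $u$ and $v$ at time $\pi/2^w$.
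\end{thm}

\begin{proof}
Let $\kappa=\pi/t$. By Proposition \ref{prop:types}, a root of $F_\lambda$ and a root of $F_{\lambda'}$ differ by an even multiple of $\kappa$ if the signs of $\lambda,\lambda'$ agree, and by an odd multiple otherwise. Summing roots shows that $\lambda-\lambda'\in\kappa\Z$.

Let $\lambda,\lambda'\in S$ have one sign and $\eta\in S$ the other, and let $\theta$ be a root of $F_\lambda$. Then $F_{\lambda'}(\theta)=(\lambda-\lambda')Q(\theta)$, and likewise for $\eta$. Hence
\[
\frac{\lambda-\lambda'}{\lambda-\eta}=\frac{F_{\lambda'}(\theta)/\kappa^{h+1}}{F_\eta(\theta)/\kappa^{h+1}}.
\]
On the right, a product of $h+1$ even integers is divided by a product of odd integers. So the ratio has valuation at least $h+1$. In particular, $(\lambda-\eta)/\kappa$ and $(\lambda'-\eta)/\kappa$ have the same valuation. Measured in units of $\kappa$, all differences between $S^+$ and $S^-$ therefore have one valuation $w'$, and differences within either set have valuation at least $w'+h+1$. Thus $G$ has perfect state transfer at time $t/2^{w'}$.

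Suppose $S\not\subseteq\Z$. By Theorem \ref{thm:godsil}, conjugation acts on $S$ by $\bar\lambda=c-\lambda$, and it preserves signs. For $\lambda\in S^+$ and $\eta\in S^-$, we get
\[
2(\lambda-\eta)=(\lambda-\bar\lambda)-(\eta-\bar\eta).
\]
In units of $\kappa$, the left side has valuation $w'+1$ and the right side has valuation at least $w'+2$. This is impossible, so $S\subseteq\Z$ and $\kappa\in\Q$. Take $w=w'+\nu(\kappa)$. The roots of $F_\lambda$ are algebraic integers with rational differences and a rational sum, so they are integers.
\end{proof}

Now let $H$ be $k$-regular. Then $F_\lambda(x)=(x-\lambda)(x-k)-m$, and its roots are
\begin{equation}\label{eq:roots}
k+x_\lambda\ \text{ and }\ k-y_\lambda,\qquad\text{where}\quad x_\lambda,y_\lambda>0,\quad x_\lambda y_\lambda=m,\quad x_\lambda-y_\lambda=\lambda-k.
\end{equation}
When $m=4^sM$ with $M$ odd, we write
\[
\lambda_d=k+2^s(d-M/d)
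\]
for each positive divisor $d$ of $M$. Note that $\lambda_d$ increases with $d$.

\begin{thm}\label{thm:base}
Let $H$ be $k$-regular on $m$ vertices. Then $G\circ H$ has perfect state transfer between $(u,0)$ and $(v,0)$ if and only if the following hold.
\begin{enumerate}[i)]
\item The vertices $u$ and $v$ are strongly cospectral in $G$.
\item We have $m=4^sM$ with $s\ge0$ and $M\equiv3\pmod4$.
\item There are integers $\ell\ge1$ and $z$ such that each $\lambda\in S$ equals some $\lambda_d$, with
\[
d\equiv-M/d\equiv\begin{cases}z&\text{if }\lambda\in S^+\\ z+2^\ell&\text{if }\lambda\in S^-\end{cases}\pmod{2^{\ell+1}}.
\]
\end{enumerate}
In this case the transfer occurs at time $\pi/2^{s+\ell}$.
\end{thm}

\begin{proof}
For $\lambda=\lambda_d$ we have $x_\lambda=2^sd$ and $y_\lambda=2^sM/d$. So the conditions are sufficient by Proposition \ref{prop:types}.

Conversely, suppose transfer occurs at time $t$, so that i) holds. By Theorem \ref{thm:descent}, the numbers $x_\lambda,y_\lambda$ with $\lambda\in S$ are integers and $\pi/t$ is rational. Let $g=\nu(\pi/t)$. Some odd multiple of $\pi/t$ is a difference of two roots, so $g\ge0$. By Proposition \ref{prop:types}, there is an integer $R$ such that, modulo $2^{g+1}$,
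\[
x_\lambda\equiv-y_\lambda\equiv R\quad(\lambda\in S^+),\qquad x_\lambda\equiv-y_\lambda\equiv R+2^g\quad(\lambda\in S^-).
\]
Both sets are nonempty. If $2^g$ divided $R$, one set would give $\nu(m)=2g$ and the other $\nu(m)\ge2g+2$. Hence $s=\nu(R)$ is less than $g$, and every $x_\lambda$ and $y_\lambda$ has valuation $s$. Dividing by $2^s$ gives iii), with $\ell=g-s$ and $z=R/2^s$ odd. Finally, $M\equiv-z^2\equiv3\pmod4$.
\end{proof}

\begin{rem}\label{rem:base}
If $M\equiv3\pmod4$, then $d-M/d\equiv2\pmod4$, so all the $\lambda_d$ are congruent modulo $4$. Under the conditions of the theorem, it follows that $G\ne K_2$. By Lemma \ref{lem:moments}, each of $S^+$ and $S^-$ then contains an integer that is at most $0$. Also, by iii), if $\lambda_d$ and $\lambda_{d'}$ both lie in $S^+$, then $d\equiv d'\pmod4$.
\end{rem}

We also need base graphs that meet these conditions. The following graphs are the glued double cones of Ge \etal \cite{ggpt11}, enlarged by a set of common neighbors of the two apexes.

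\begin{lem}\label{lem:build}
Let $H$ be $k$-regular on $m=4^sM$ vertices, where $M\equiv3\pmod4$. Let $\rho,\alpha,\rho',\alpha'$ be positive, with
\[
\rho,-\alpha\in\{\lambda_d:d\equiv3\ (\mathrm{mod}\ 4)\},\qquad
\rho',-\alpha'\in\{\lambda_d:d\equiv1\ (\mathrm{mod}\ 4)\}.
\]
Set $r=\rho-\alpha$, $r'=\rho'-\alpha'$, $n=\rho'\alpha'$ and $q=(\rho\alpha-\rho'\alpha')/2$. Suppose that $|r'|\le r<n$, and that $q=0$ or $q>r$. Then some $G\circ H$ has perfect state transfer between base vertices at time $\pi/2^{s+1}$.
\end{lem}

\begin{proof}
Since the $\lambda_d$ are congruent modulo $4$, the numbers $r$ and $(r\pm r')/2$ are even integers, and $q$ is an integer. Take disjoint sets $U,V,C$ of sizes $n,n,q$. Place a circulant of degree $(r+r')/2$ on each of $U$ and $V$, a regular bipartite graph of degree $(r-r')/2$ between them, and a circulant of degree $r$ on $C$. Add a vertex $u$ joined to $U\cup C$ and a vertex $v$ joined to $V\cup C$. This graph $G$ is connected, since $q=0$ and $r=r'$ together would give $\rho=\rho'$.

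Let $\mathbf z_+=\jj_U+\jj_V+2\jj_C$ and $\mathbf z_-=\jj_U-\jj_V$. Then $A(\ee_u\pm\ee_v)=\mathbf z_\pm$ and
\[
A\mathbf z_+=\rho\alpha(\ee_u+\ee_v)+r\mathbf z_+,\qquad
A\mathbf z_-=\rho'\alpha'(\ee_u-\ee_v)+r'\mathbf z_-.
\]
So $(A-\rho I)(A+\alpha I)$ annihilates $\ee_u+\ee_v$, and $(A-\rho'I)(A+\alpha'I)$ annihilates $\ee_u-\ee_v$. These polynomials have no common root. Hence $u$ and $v$ are strongly cospectral, with $S^+\subseteq\{\rho,-\alpha\}$ and $S^-\subseteq\{\rho',-\alpha'\}$. Apply Theorem \ref{thm:base} with $\ell=1$ and $z=3$.
\end{proof}

\subsection{Transfer within a Pendant Graph}

Theorem \ref{thm:base} excludes $m=1$, and with it case iv) of Proposition \ref{prop:types}. So for regular $H$, the only other possibility is transfer inside one copy of $H$. Here the base graph can be eliminated from the criterion altogether.

\begin{thm}\label{thm:inside}
Let $H$ be $k$-regular on $m$ vertices, with Laplacian $L=kI-A(H)$, and let $a\neq b$ be vertices of $H$. Some $G\circ H$ has perfect state transfer at time $t$ between vertices $(u,a)$ and $(u,b)$ if and only if there are factorizations $m=x_1y_1=x_2y_2$ into positive reals, and a number $\omega$, such that:
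\begin{enumerate}[i)]
\item the four factors are integers, or $x_1=y_2$ and $y_1=x_2$ are integer multiples of $\sqrt\Delta$ for some square-free $\Delta>1$;
\item the numbers $\rho=k+x_1-y_1$ and $\alpha=y_2-x_2-k$ satisfy $\rho\ge\alpha\ge1$;
\item $e^{-\ii tx_i}=e^{\ii ty_i}=\omega$ for $i=1,2$, and $e^{\ii tL}(\ee_a-\jj/m)=\omega(\ee_b-\jj/m)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\omega=\gamma e^{\ii tk}$. By Proposition \ref{prop:types} and \eqref{eq:roots}, transfer with phase $\gamma$ is equivalent to the last equation in iii) together with $e^{-\ii tx_\lambda}=e^{\ii ty_\lambda}=\omega$ for all $\lambda\in S$.

Suppose transfer occurs. Then $(u,0)$ is periodic. Let $-\alpha=\min S$, which is at most $-1$ by Lemma \ref{lem:moments}. If all $x_\lambda,y_\lambda$ are integers, use the factorizations belonging to $\rho(G)$ and $-\alpha$. Otherwise we argue as in \cite{abcmt}. Conjugation acts on the roots by $\theta\mapsto c-\theta$. With $c'=c-2k$, conjugating $x_\lambda(-y_\lambda)=-m$ gives $(c'-x_\lambda)(c'+y_\lambda)=-m$, that is, $c'(c'-\lambda+k)=0$. Since $|S|\ge2$, we get $c'=0$. So $x_\lambda$ and $y_\lambda$ are algebraic integers in $\Q\sqrt\Delta$, and hence lie in $\Z\sqrt\Delta$. Use the factorizations belonging to the conjugate pair $2k+\alpha$ and $-\alpha$.

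Conversely, by i), the numbers $n=\rho\alpha$ and $r=\rho-\alpha$ are integers with $nr$ even. (In the second case of i), $r=2k$ and $n=(x_1-y_1)^2-k^2$.) By ii), $r\ge0$ and $n-r-1=(\rho+1)(\alpha-1)\ge0$. So there is an $r$-regular graph $X$ on $n$ vertices. The apex $u$ of $G=K_1+X$ has support $\{\rho,-\alpha\}$, and iii) gives the transfer.
\end{proof}

\begin{cor}\label{cor:inside}
Perfect state transfer inside a copy of a $k$-regular graph $H$ requires $k\le m-3$. Equality is attained for every composite $m\equiv3\pmod4$.
\end{cor}

\begin{proof}
Since $x_2\ge1$, condition ii) gives $k\le m-2$, with equality only if $(x_2,y_2)=(1,m)$. Let $\overline L$ be the Laplacian of $\overline H$, so that $L=mI-\overline L$ on $\jj^\perp$. For $(x_2,y_2)=(1,m)$, the parts of iii) not involving $x_1,y_1$ become
\begin{equation}\label{eq:compl}
\omega=e^{-\ii t},\qquad e^{\ii t(m+1)}=1,\qquad e^{-\ii t\overline L}\ee_a=\ee_b.
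\end{equation}
If $k=m-2$, then $\overline H$ is a perfect matching and $m$ is even. The last equation gives $e^{\ii t}=\pm\ii$, which contradicts the middle one.

If $m\equiv3\pmod4$ is composite, let $\overline H=C_4\cup C_{m-4}$, with $a,b$ opposite in $C_4$. Then \eqref{eq:compl} holds at $t=\pi/2$, and $\alpha=2$. Any divisor $x_1>1$ of $m$ with $x_1\equiv1\pmod4$ satisfies the remaining conditions.
\end{proof}

\subsection{Corona with the Empty Graph}

We can now prove the main result.

\begin{thm}\label{thm:empty}
Let $m\ge1$. There is a connected graph $G$ on at least two vertices for which $G\circ\emptyg{m}$ has perfect state transfer if and only if $m=4^sM$, where $s\ge0$, $M\equiv3\pmod4$, and $M$ has a prime factor $p\equiv3\pmod4$ with $p^2<M$.
\end{thm}

\begin{proof}
Suppose $m$ has this form. Apply Lemma \ref{lem:build} with $k=0$ and
\[
(\rho,-\alpha,\rho',-\alpha')=(\lambda_M,\lambda_p,\lambda_{M/p},\lambda_1).
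\]
Here $\rho=\alpha'=2^s(M-1)$ and $\alpha=\rho'=2^s(M/p-p)>0$. So $r'=-r$, $q=0$ and $0<r<n$, as required.

Conversely, suppose $G\circ\emptyg{m}$ has perfect state transfer. If it takes place inside a copy of $\emptyg m$, then $\ee_a-\jj/m$ and $\ee_b-\jj/m$ are parallel by Proposition \ref{prop:types}. This forces $m=2$, contrary to Corollary \ref{cor:inside}. So the transfer is between base vertices, and Theorem \ref{thm:base} gives $m=4^sM$ with $M\equiv3\pmod4$.

By Remark \ref{rem:base}, the set $S^+$ contains some $\lambda_d\le0$. It also contains $\rho(G)=\lambda_{d'}>0$, and $d\equiv d'\pmod4$. Both $d$ and $M/d'$ are at most $\sqrt M$, and one of them is congruent to $3$ modulo $4$. That one has a prime factor $p\equiv3\pmod4$. Since $M$ is not a square, $p^2<M$.
\end{proof}

\begin{rem}
For $m=15$, take a $12$-regular bipartite graph with $28$ vertices on each side. Join $u$ to one side and $v$ to the other. Then $S^+=\{14,-2\}$ and $S^-=\{-14,2\}$. In $G\circ\emptyg{15}$, these lift to $\{15,-1,3,-5\}$ and $\{-15,1,-3,5\}$. The two sets lie in the classes $3$ and $1$ modulo $4$, so there is perfect state transfer at time $\pi/2$.
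\end{rem}

\begin{rem}
The digon gives perfect state transfer whenever $m+1$ is an even square \cite{abcmt}. Theorem \ref{thm:empty} shows that for $m=3$ or $35$, for example, no simple graph can replace it.
\end{rem}

\subsection{Corona with a Regular Graph}

For sparse pendant graphs, the condition on $m$ in Theorem \ref{thm:base} is almost always sufficient.

\begin{thm}\label{thm:sparse}
Let $k=k(m)=o(m)$. For all $m$ outside a set of density zero, and every $k$-regular graph $H$ on $m$ vertices, some $G\circ H$ has perfect state transfer between base vertices if and only if $m=4^sM$ with $M\equiv3\pmod4$.
\end{thm}

\begin{proof}
Only sufficiency remains. Fix $s$ and primes $p\equiv3$ and $p'\equiv1\pmod4$. Let $M\equiv3\pmod4$ tend to infinity through multiples of $pp'$. With $N=2^sM$, take
\[
\rho=\lambda_M\sim N,\qquad \alpha=-\lambda_p\sim N/p,\qquad \rho'=\lambda_{M/p}\sim N/p,\qquad \alpha'=-\lambda_{p'}\sim N/p'.
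\]
Then $r\sim(1-1/p)N$ and $|r'|\le N/3+o(N)$, while $n$ and $q$ are positive and of order $N^2$. So Lemma \ref{lem:build} applies for large $M$.

For each $B$, this covers all but finitely many $m=4^sM$ that have $s\le B$ and such prime factors $p,p'\le B$. The exceptions therefore have upper density at most
\[
4^{-B}+\prod_{p\le B,\ p\equiv3\,(4)}\Bigl(1-\frac1p\Bigr)+\prod_{p\le B,\ p\equiv1\,(4)}\Bigl(1-\frac1p\Bigr).
\]
This tends to $0$ as $B\to\infty$, because $\sum1/p$ diverges in both residue classes.
\end{proof}

Taking $k=0$, we see that the integers in Theorem \ref{thm:empty} have density $\sum_{s\ge0}4^{-s-1}=1/3$. For dense pendant graphs there is a further obstruction, which comes from Lemma \ref{lem:moments}.

\begin{thm}\label{thm:dense}
Let $H$ be $k$-regular on $m$ vertices. If $G\circ H$ has perfect state transfer between base vertices, then $k<2m/7$. The constant $2/7$ cannot be lowered.
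\end{thm}

\begin{proof}
Suppose $k\ge2m/7$. If $\lambda_d\le0$, then $k<m/(2^sd)$, so $2^sd<7/2$. By Remark \ref{rem:base}, there are two such elements in $S$, one in each of $S^\pm$. Hence $s=0$, these elements are $\lambda_1$ and $\lambda_3$, and $k\le m/3-3$. Now
\[
\rho(G)\ge-\lambda_1=m-1-k>k+m/3-3=\lambda_{m/3},
\]
so $\rho(G)=\lambda_m$. Since $m\equiv3\pmod4$, we get $\lambda_1\in S^-$ and $\lambda_3\in S^+$.

A random variable $X$ with mean $\mu$ has variance $(b-\mu)(\mu-a)+\mathbb E[(X-a)(X-b)]$, for any $a<b$. The set $S^+$ lies in $[\lambda_3,\lambda_m]$, and the set $S^-$ avoids the open interval $(\lambda_1,\,k+5-m/5)$. In the notation of Lemma \ref{lem:moments}, and using $k\le m/3-3$, this gives
\begin{align*}
V_+&\le(m+k-1-\epsilon)(m/3-k-3+\epsilon)<(m+k)(m/3-k),\\
V_-&\ge(k-m/5+5+\epsilon)(m-k-1-\epsilon)>(k-m/5)(m-k).
\end{align*}
Since $V_+\ge V_-$, we obtain
\begin{equation}\label{eq:27}
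0<(m+k)(m/3-k)-(k-m/5)(m-k)=\tfrac{4}{15}m(2m-7k),
\end{equation}
a contradiction.

For sharpness, fix $\delta\in(1/5,2/7)$. Let $m\equiv15\pmod{60}$ be large, and let $H$ be a circulant of even degree $k\sim\delta m$. Take $(\rho,-\alpha,\rho',-\alpha')=(\lambda_m,\lambda_3,\lambda_5,\lambda_1)$. Then $\rho,\alpha,\rho',\alpha'$ are positive and of order $m$. Also $r\sim(2/3+2\delta)m$, so $|r'|<m<r<n$. The identity in \eqref{eq:27} gives $q\sim\frac2{15}(2-7\delta)m^2$, so $q>r$ and Lemma \ref{lem:build} applies.
\end{proof}

Transfer between base vertices needs $m\ge3$, and then $2m/7<m-2$. With Corollary \ref{cor:inside}, this gives the following.

\begin{cor}
If $H$ is $k$-regular on $m$ vertices and $k\ge m-2$, then no corona $G\circ H$ has perfect state transfer. For $k=m-3$ this fails for infinitely many $m$.
\end{cor}

\subsection{Corona with an Irregular Graph}

Finally, we show that transfer between base vertices does not force regularity. We first design a coronal with two poles, and then scale it until it belongs to a graph.

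\begin{thm}\label{thm:irregular}
There are infinitely many irregular graphs $H$ for which some $G\circ H$ has perfect state transfer between base vertices.
\end{thm}

\begin{proof}
The cubics $P_0=z^3-64z$ and $P_\pm=P_0\mp(5z^2-140)$ are linearly dependent. Their sets of roots are $Z_0=\{0,8,-8\}$ and $Z_\pm=\pm\{2,-7,10\}$. For $\xi$ near $5$ and $\sigma\in\{0,+,-\}$, let
\[
C_\sigma(y)=y^3P_\sigma(\xi-1/y)/P_\sigma(\xi).
\]
This is the monic cubic with roots $1/(\xi-z)$, $z\in Z_\sigma$. The three cubics $C_\sigma$ are again dependent, so $C_0-C_+$ and $C_0-C_-$ are proportional. At $\xi=5$ we have $C_0-C_\pm=\beta_\pm Q_0$, where
\[
\beta_+=\frac{71}{260},\qquad\beta_-=-\frac{213}{910},\qquad Q_0=y^2-\frac{50y+1}{639}.
\]
The roots $(25\pm\sqrt{1264})/639$ of $Q_0$ strictly interlace the roots $-\frac13,\frac1{13},\frac15$ of $C_0$. Put $x=y+c$, with $c=\frac{11}{195}+\frac{50}{639}$. Partial fractions give $C_0(y)/Q_0(y)=x-\chi_0(x)$, where
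\[
\chi_0(x)=\frac{w_1}{x-\mu_1}+\frac{w_2}{x-\mu_2},\qquad w_1,w_2>0,\quad\mu_1>\mu_2>0.
\]
Also $\beta_+>-\beta_->0$. All these quantities vary continuously with $\xi$, so the inequalities persist near $5$. Fix such a rational $\xi$ with $\nu(\xi)=2$, and set $\beta_0=0$. Then $c,\beta_\pm\in\Q$ and $\chi_0\in\Q(x)$. The solutions of $x-\chi_0(x)=\beta_\sigma$ are the numbers $c+1/(\xi-z)$ with $z\in Z_\sigma$, and
\begin{equation}\label{eq:val}
\nu\Bigl(\frac1{\xi-z}\Bigr)=-2\quad(z\in Z_0),\qquad \nu\Bigl(\frac1{\xi-z}\Bigr)\ge-1\quad(z\in Z_+\cup Z_-).
\end{equation}

Next we realize $\chi_0$. Its continued fraction gives
\[
\chi_0(x)=w\,\ee_1^T(xI-J)^{-1}\ee_1,\qquad J=\begin{bmatrix}a&\sqrt b\\ \sqrt b&a'\end{bmatrix},
\]
with $w,a,a',b$ rational and $w,b>0$. Moreover $a,a'>0$, because $J$ has eigenvalues $\mu_1,\mu_2$. Let $O$ be the rotation through an angle $\phi>0$ with $\tan\phi\in\Q\sqrt b$, so small that $OJO^T$ has positive entries. Put
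\[
D=\operatorname{diag}(\cos\phi,\sin\phi),\qquad K=D^{-1}OJO^TD,\qquad(n_1,n_2)=w(\cos^2\phi,\sin^2\phi).
\]
The $n_i$ and the entries of $K$ are positive rationals, $n_1K_{12}=n_2K_{21}$, and $\chi_0(x)=(n_1,n_2)(xI-K)^{-1}\jj$.

Let $N$ be a large and sufficiently divisible integer. Take two cells of sizes $N^2n_1$ and $N^2n_2$, and place a circulant of even degree $NK_{ii}$ on cell $i$. Between the cells, place $Nn_1/K_{21}$ disjoint complete bipartite graphs, each with $NK_{21}$ vertices in the first cell and $NK_{12}$ in the second. The resulting graph $H$ has an equitable partition with quotient matrix $NK$, so its coronal is $N\chi_0(x/N)$. This has two poles, so $H$ is irregular.

Let $\rho=N\beta_+$ and $\alpha=-N\beta_-$. Let $G=\emptyg2+X$, where $X$ is $(\rho-\alpha)$-regular on $\rho\alpha/2$ vertices. The two apexes $u,v$ satisfy $A(\ee_u-\ee_v)=0$ and $(A-\rho I)(A+\alpha I)(\ee_u+\ee_v)=0$. So they are strongly cospectral, with $S^+=\{\rho,-\alpha\}$ and $S^-=\{0\}$. The roots of $F_{N\beta_\sigma}$ are the integers $Nc+N/(\xi-z)$, $z\in Z_\sigma$. By \eqref{eq:val} and Proposition \ref{prop:types}, there is perfect state transfer between $(u,0)$ and $(v,0)$ at time $\pi/2^{\nu(N)-2}$.
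\end{proof}

\end{document}
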